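# Random ReLU networks are identifiable up to a critical depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Gaussian ReLU network that is wide relative to its depth is, with high probability, determined by the function it computes. Up to permuting and rescaling neurons, it is the only network of any architecture that computes this function with no more weights. We also locate the depth at which this fails. For standard Gaussian parameters, with width and input dimension $n$, the critical depth has order $(n/\log n)^{1/3}$. At depths much larger than $n^{1/3}$, the functional dimension is a vanishing fraction of its maximum.

## 1. Introduction

Let $\sigma(t)=t_+=\max(t,0)$ and $t_-=(-t)_+$. A network $\theta$ of architecture $(n_0,\dots,n_{L+1})$, with $d=n_0$ inputs and $m=n_{L+1}$ outputs, computes
$$a^0(x)=x,\qquad z^\ell=W_\ell a^{\ell-1}+b_\ell,\qquad a^\ell=\sigma(z^\ell),\qquad f_\theta=z^{L+1}.$$
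It has $N=\sum_\ell n_{\ell-1}n_\ell$ weights and $H=n_1+\dots+n_L$ hidden neurons. We write $z_v$ for the preactivation of a neuron $v$, $\ell(v)$ for its layer, and $W_{vu}$ for the weight from $u$ to $v$. A hidden neuron is *dead* if $z_v<0$ on all of $\mathbb R^d$.

Two networks are *equivalent* if they differ by permutations and positive rescalings of hidden neurons. A network $\theta$ is *identifiable*, or has *no hidden symmetries*, if every network of the same architecture computing $f_\theta$ is equivalent to it. We call $\theta$ **rigid** if every network computing $f_\theta$ with at most $N$ weights, *of any depth and widths*, is equivalent to it.

The *functional dimension* $\dim_{\rm fun}\theta$ of Grigsby, Lindsey, Meyerhoff and Wu [GLMW] is the largest rank of the Jacobian of $\theta\mapsto(f_\theta(x_i))_i$, over finite sets of inputs at which the network is smooth in $(\theta,x)$. Rescaling gives $\dim_{\rm fun}\theta\le N+m$ [GLMW, Theorem 7.1]. That paper also applies $\sigma$ to the output. We use an affine output, as in [GLR, GM].

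### Previous results

Fefferman [F] proved that generic tanh networks are determined by their functions. For ReLU networks with $L\ge2$ this fails on a set of positive measure, so the question is whether it holds typically.

Rolnick and Kording [RK] recovered parameters from crossings of the sets $\{z_v=0\}$. Existence results were proved for non-increasing widths [PL] and for widths at least $d$ [GLR]. The strongest general result is due to Grillo and Montúfar [GM]: if the input and hidden widths are at least two, some nonempty open set of parameters is identifiable. These theorems do not estimate the probability of that set. Generic fibres have been classified for one hidden layer [PTS], and for two hidden layers with $n_1\le d$ [GGM].

On the basis of experiments, Grigsby, Lindsey and Rolnick [GLR] predicted that the probability of having no hidden symmetries tends to $1$ as width and input dimension grow, and to $0$ as depth grows. In width $n$, a neuron beyond the first layer is dead with probability at least $2^{-n-1}$ [GLMW, Lemma 7.4]. This is exact in the second layer when $d\ge n$ [B+]. It forces hidden symmetries only at depth exponential in $n$.

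### New results

Below, $c$ and $C$ are positive absolute constants that may change from line to line.

**Theorem 1.** Take any architecture with $L\ge1$, and put $\kappa=\big(\sum_{\ell=0}^L 1/n_\ell\big)^{-1}$. Let the weights be independent centred Gaussians with positive variances depending only on the layer. Let the biases have any law for which $\theta$ has a density. With probability at least
$$1-CH^2\exp(-c\kappa/L^2),$$
the network is rigid and $\dim_{\rm fun}\theta=N+m$.

This proves the first prediction of [GLR], including for the initialization used there. For fixed $L\ge2$ and $n_0=\dots=n_L=n$, the probability of a hidden symmetry is therefore $e^{-\Theta(n)}$.

**Theorem 2.** Let all hidden layers have width $n\to\infty$, and let all weights and biases be independent standard Gaussians. The numbers $d,m,L$ may depend on $n$.

**(a)** If $L\le c\min\{(d/\log n)^{1/2},(n/\log n)^{1/3}\}$, then with probability tending to $1$ the network is rigid and $\dim_{\rm fun}\theta=N+m$.

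**(b)** If $L\ge C\min\{d^{1/2},(n/\log n)^{1/3}\}$, then with probability tending to $1$ it has a dead neuron, is not identifiable, and has $\dim_{\rm fun}\theta<N+m$.

**(c)** If $d,m\le n$ and $L/n^{1/3}\to\infty$, then $\dim_{\rm fun}\theta/(N+m)\to0$ in probability.

Thus the critical depth is $\Theta((n/\log n)^{1/3})$ whenever $d\ge n^{2/3}(\log n)^{1/3}$. For smaller $d$, it is located within a factor $O(\sqrt{\log n})$. We do not claim (b) and (c) for arbitrary bias variances.

Section 2 gives a deterministic criterion for rigidity, and Section 3 verifies it for random networks. Section 4 shows that the image of the entire input space in layer $\ell$, viewed on the sphere, has squared Gaussian width $O(n/\ell^3)$. Dead neurons appear once this is a small multiple of $\log n$.

## 2. A criterion for rigidity

Call $\theta$ *generic* if its coordinates are algebraically independent over $\mathbb Q$. A random parameter with a density is almost surely generic. Put $Z_v=\{z_v=0\}$. Call an open set $U\subset\mathbb R^d$ *live* if, at each of its points, every hidden layer has a neuron with $z_v>0$.

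**Proposition 3.** Let $\theta$ be generic and $U$ live. Suppose that one can choose a connected component $C_v$ of $Z_v\cap U$ for each hidden neuron $v$, so that any two of them meet. Then $\theta$ is rigid and $\dim_{\rm fun}\theta=N+m$.

Reading weights from crossings goes back to [RK], and [GM] also treats generic competitors before arbitrary ones. We use transcendence degree to handle all competing architectures at once.

### Local structure

The following transversality facts are close to those in [M]. Let $V(p)$ be the set of hidden neurons vanishing at $p$. Call $p$ *regular*, *simple* or *double* if $|V(p)|$ is $0$, $1$ or $2$. Near $p$, every hidden or output neuron satisfies
$$z_v=y_v+\sum_{u\in V(p),\ \ell(u)<\ell(v)}c_{vu}\,\sigma(z_u).\tag{1}$$
Here $y_v$ is the affine function obtained by keeping only the hidden neurons that are positive at $p$, acting linearly. The *path sum* $c_{vu}$ adds the products of weights along all paths from $u$ to $v$ whose interior neurons are positive at $p$.

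For generic $\theta$, the gradients of the $y_v$, $v\in V(p)$, are linearly independent. Otherwise they satisfy a nontrivial relation with coefficients $\alpha_v$ in the field generated by the weights. Since $y_v(p)=0$, we get $\sum\alpha_vy_v\equiv0$. Its constant term is a linear relation among the biases in which $b_v$ has coefficient $\alpha_v$, contradicting genericity.

As (1) is triangular, the functions $z_v$, $v\in V(p)$, extend to a system of piecewise linear coordinates near $p$. This has three consequences.

**(L1)** Regular points are dense. If $C_u$ and $C_v$ meet and $u\ne v$, they share a double point. A locally constant function on the simple points of $C_v$ is constant if it agrees on the two sides of every double point. Indeed, the orthants of a coordinate hyperplane are connected through their walls, so such a function extends to a locally constant function on $C_v$.

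**(L2)** In a live set, $c_{vu}\neq0$ whenever $\ell(u)<\ell(v)$, and $Df_\theta\ne0$ at regular points. Both are given by nonempty sums of distinct monomials. Hence $f_\theta$ fails to be locally affine exactly on $\bigcup_vZ_v$. The complement has $2^{|V(p)|}$ local components at $p$, so $f_\theta$ determines $|V(p)|$.

**(L3)** At a double point of a live set, with $V(p)=\{u,v\}$, this union consists of four half-hyperplanes. Those opposite in the cyclic order belong to the same neuron. The sheet $Z_v$ is bent exactly when $\ell(u)<\ell(v)$.

### Proof of Proposition 3

Let $\mathbb F$ be the field generated over $\mathbb Q$ by the coefficients of the affine pieces of $f_\theta$ on $U$. Call an affine function *rational* if its coefficients lie in $\mathbb F$.

**Step 1: some rescaling of $\theta$ has all its coordinates in $\mathbb F$.** At a simple point of $C_v$, the two affine pieces of an output coordinate differ by a nonzero multiple of the germ of $z_v$. So this germ is a real multiple of a rational function.

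Proceed layer by layer, rescaling each $v$ so that its germ is rational at one simple point of $C_v$. This settles the first layer. In a later layer, the germ changes along $C_v$ only at double points involving an earlier neuron $u$. There it changes by $\pm c_{vu}z_u$, where $z_u$ is affine and, by induction, rational.

Suppose the germ $A$ on one side is rational. Write the other germ as $tA'$ with $A'$ rational. Then $A=tA'\pm c_{vu}z_u$. Since $A'$ and $z_u$ are linearly independent, $t$ and $c_{vu}$ lie in $\mathbb F$. By (L1), all germs at simple points of $C_v$ are rational.

For $u$ in the preceding layer, a double point of $C_u\cap C_v$ now gives $W_{vu}=c_{vu}\in\mathbb F$. It follows that $b_v\in\mathbb F$. The output weights are read from (1) at simple points of the last hidden layer, and the output biases follow.

The $N+H+m$ original coordinates therefore lie in the field generated by $\mathbb F$ and $H$ scale factors. Hence
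$$\operatorname{trdeg}\mathbb F\ge N+m.\tag{2}$$
The generators of $\mathbb F$ are integer polynomials in the generic point $\theta$. By the Jacobian criterion, their Jacobian at $\theta$ has rank at least $N+m$. Evaluating at $d+1$ affinely independent regular points in each piece gives $\dim_{\rm fun}\theta=N+m$. From now on, $\theta$ has its original scaling.

**Step 2: competitors are generic after rescaling.** Let $f_\eta=f_\theta$, where $\eta$ has $N'\le N$ weights. Then $\mathbb F\subset\mathbb Q(\eta)$. Rescale layer by layer so that every nonzero row of weights and bias entering a hidden neuron has an entry $\pm1$. At most $N'+m$ coordinates now lie outside $\mathbb Q$, and fewer if some row is zero.

By (2), $N'=N$, no row is zero, and the remaining coordinates are algebraically independent. Rescale again by positive numbers algebraically independent over this field. These numbers can be recovered from the former entries $\pm1$, so $\eta$ is now generic.

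The set $U$ is live for $\eta$. Otherwise local coordinates would give an open subset of $U$ on which an entire layer of $\eta$ is negative. The function would be constant there, contradicting (L2) for $\theta$.

**Step 3: matching neurons.** Use primes for $\eta$. By (L2), exactly one neuron $v'$ of $\eta$ vanishes at a given simple point of $C_v$. Nearby, $z'_{v'}=\lambda z_v$ for some $\lambda\ne0$.

By (L3), $v'$ is unchanged across a double point. So is $\lambda$. This is clear if the sheet is flat. If it bends at $Z_u$, both germs change by multiples of $z_u$, which is linearly independent of the germ of $z_v$. By (L1), we obtain a neuron $\pi(v)$ and a constant $\lambda_v$ such that
$$z'_{\pi(v)}=\lambda_vz_v\quad\text{near all simple and double points of }C_v.\tag{3}$$
Applying (L3) to $C_u\cap C_v$ shows that $\pi$ is injective and maps layer $\ell$ into a single layer $j_\ell$, with $j_1<\dots<j_L$. Let $j_0$ and $j_{L+1}$ index the input and output layers of $\eta$. Rescale $\eta$ so that each $\lambda_v=\pm1$. For outputs, put $\pi(v)=v$ and $\lambda_v=1$.

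**Step 4: the architectures agree.** Let $\ell(v)=\ell(u)+1$, with $u$ hidden. Compare (1) for the two networks at a double point of $C_u\cap C_v$, or at a simple point of $C_u$ if $v$ is an output. Since $\sigma(t)-\sigma(-t)$ is linear,
$$c'_{\pi(v)\pi(u)}=\lambda_vW_{vu}.$$
For $v$ in the first layer, differentiating (3) likewise expresses its weights as signed path sums in $\eta$.

Thus the $n_{\ell-1}n_\ell$ algebraically independent entries of $W_\ell$ are signed path sums in the block of $\eta$ between layers $j_{\ell-1}$ and $j_\ell$. That block has at least $n_{\ell-1}n_\ell$ weights. It has strictly more if it contains an intermediate layer, because one weight can then be rescaled to $\pm1$ without changing these sums.

Since $N'=N$, there are no intermediate layers and no extra neurons. After relabelling, $\pi$ is the identity and $W'_{vu}=\lambda_vW_{vu}$.

**Step 5: signs and biases.** Suppose $z'_u=\lambda_uz_u$ on $\mathbb R^d$ for all $u$ in layer $\ell$, as is true for $\ell=1$. For $v$ in layer $\ell+1$,
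$$\lambda_vz'_v-z_v=\lambda_vb'_v-b_v-\sum_{u:\,\lambda_u=-1}W_{vu}z_u .$$
The left side vanishes on an open subset of $U$. If the sum were nonempty, its derivative in $x_1$ at a regular point there would be a nonempty sum of distinct monomials, hence nonzero. So all $\lambda_u=1$, and $b'_v=\lambda_vb_v$. Induction gives $\eta=\theta$. ∎

## 3. Proof of Theorem 1

We find a ball on which all preactivations are close to linear functions with well separated gradients. Near-linearity of random networks of constant depth appears in [BBC]. Here we need the correct dependence on depth.

First delete the biases. By homogeneity, we may take the entries of $W_\ell$ to have variance $2/n_\ell$. Put
$$J_0=I,\qquad J_\ell(x)=\operatorname{diag}(\mathbf 1_{z^\ell(x)>0})\,W_\ell\, J_{\ell-1}(x).$$
Along any segment, $J_\ell$ gives the derivative of $a^\ell$ except at finitely many points. We will use the identity
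$$(s_+-t_+)^2+(s_--t_-)^2=(s-t)^2-2(st)_-.\tag{4}$$
Write $\|X\|_p=(\mathbb E|X|^p)^{1/p}$.

**Lemma 4.** For each $\varepsilon\in(0,1/4)$ there is $c_\varepsilon\in(0,\varepsilon)$ with the following property. Let $r=c_\varepsilon/L$, let $x_0,e$ be unit vectors, let $|x-x_0|\le r$, and let $\ell\le L$.

(i) With probability at least $1-Ce^{-c_\varepsilon\kappa}$, both $|a^\ell(x_0)|^2$ and $|J_\ell(x_0)e|^2$ are within $\varepsilon$ of $1$.

(ii) $\|J_\ell(x)e-J_\ell(x_0)e\|_p\le2\varepsilon$ for $1\le p\le c_\varepsilon\kappa$.

*Proof.* Reveal the layers in order, and follow
$$A_\ell=|a^\ell(x_0)|^2,\qquad B_\ell=r^{-2}|a^\ell(x)-a^\ell(x_0)|^2,$$
$$Y_\ell=|J_\ell(x_0)e|^2,\qquad X_\ell=|J_\ell(x)e-J_\ell(x_0)e|^2.$$
Stop when $A$ or $Y$ leaves $[1/2,2]$, or when $B$ or $X$ exceeds $2$. By the symmetry $g\mapsto-g$ of a Gaussian row, $A$ and $Y$ are martingales. By the same symmetry and (4), $B$ is a supermartingale.

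Before stopping, $a^\ell(x)$ and $a^\ell(x_0)$ make an angle $O(r)$. The standard Gaussian rows $g$ that activate differently on them form a double wedge $\Omega$ of that angle. Polar coordinates give $\mathbb E[\langle g,y\rangle^2\mathbf 1_\Omega]\le Cr|y|^2$ for every $y$. Hence the conditional mean of $X_{\ell+1}$ is at most $X_\ell+Cr$.

Conditionally on the past, each quantity at layer $\ell$ is an average of $n_\ell$ independent variables with bounded subexponential norms. Its centred increment $\Delta$ therefore satisfies $\mathbb E e^{s\Delta}\le e^{Cs^2/n_\ell}$ for $|s|\le cn_\ell$. By the exponential maximal inequality, all four martingale parts stay within $\varepsilon^2/2$ of zero, except with probability $Ce^{-c\varepsilon^4\kappa}$. If $CrL\le\varepsilon^2/2$, then on this event we never stop and $X_\ell\le\varepsilon^2$. This gives (i).

For any input $x$, the ratio $|J_\ell(x)e|^2/|J_{\ell-1}(x)e|^2$, when defined, is an average of the same kind with mean at most $1$. Using $t^p\le e^{p(t-1)}$, we obtain $\mathbb E|J_\ell(x)e|^{2p}\le e^{Cp^2/\kappa}\le C^p$ for $p\le c\kappa$. Cauchy–Schwarz now gives
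$$\mathbb EX_\ell^{p/2}\le\varepsilon^p+C^pe^{-c\varepsilon^4\kappa},$$
which proves (ii) if $c_\varepsilon$ is small. ∎

**Uniform linearization.** Fix a small absolute $\varepsilon$. We may assume that $\kappa$ is large, as Theorem 1 is otherwise vacuous. Put $k=\lfloor c_\varepsilon\kappa/4\rfloor\le d$ and $p=2k$. Fix a $k$-dimensional subspace $E\subset\mathbb R^d$, with closed unit ball $B$, and a unit vector $x_0$.

For $v$ in layer $\ell+1$, the preactivation is a positive multiple of $\zeta_v=\langle g_v,a^\ell\rangle$, where $g_v$ is standard Gaussian and independent of $a^\ell$. For $y\in rB$, set
$$Q_\ell(y)=a^\ell(x_0+y)-a^\ell(x_0)-J_\ell(x_0)y.$$
Integrating Lemma 4(ii) along segments gives $\|Q_\ell(y)-Q_\ell(y')\|_p\le2\varepsilon|y-y'|$. Chain over $2^{-j}r$-nets of $rB$, of sizes at most $(3\cdot2^j)^k$. This yields
$$\Big\|\sup_{rB}|Q_\ell|\Big\|_p\le C\varepsilon r\sum_{j\ge1}(3\cdot2^j)^{k/p}2^{-j}\le C\varepsilon r.$$
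The same argument applies to $\langle g_v,Q_\ell\rangle$ with an extra factor $C\sqrt k$. By Markov's inequality, outside probability $CHe^{-k}$, for all $\ell$ and $v$,
$$\sup_{rB}|Q_\ell|\le C\varepsilon r,\qquad \sup_{rB}|\langle g_v,Q_{\ell(v)-1}\rangle|\le C\varepsilon r\sqrt k.$$

Apply Lemma 4(i) to a $1/4$-net of the unit sphere of $E$, of size at most $9^k$. Outside probability $CLe^{-k}$, we have $|a^\ell(x_0)|^2\in[1/2,2]$, and all squared singular values of $J_\ell(x_0)|_E$ lie in $[1/2,2]$.

Let $G_v$ be the projection of $J_{\ell(v)-1}(x_0)^{\mathsf T}g_v$ onto $E$, and let $e_v=G_v/|G_v|$. Reveal the rows one at a time, in order of layer. Gaussian tail bounds show that, outside a further event of probability $CH^2e^{-c\varepsilon^2r^2k}$,
$$|G_v|\ge\sqrt k/2,\qquad |\langle e_u,e_v\rangle|\le1/2\quad(u\ne v),\qquad|\zeta_v(x_0)|\le\varepsilon r\sqrt k.$$
Since $r^2k$ has order $\kappa/L^2$, the total failure probability is as claimed. For $\varepsilon$ small enough, all $y\in B$ then satisfy
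$$a^\ell(x_0+ry)\neq0\quad(1\le\ell\le L),\qquad\left|\frac{\zeta_v(x_0+ry)}{r|G_v|}-\langle e_v,y\rangle\right|<\frac1{10}.\tag{5}$$

**Crossings.** By compactness, (5) also holds on the closure of a bounded convex open neighbourhood $B'$ of $B$ in $\mathbb R^d$. Restore the biases. As $t\to\infty$, $t^{-1}z_v(tx)$ converges to the bias-free preactivation, uniformly on compact sets. So, for large $t$, the set $U=t(x_0+rB')$ is live, and $\pm z_v>0$ on the convex set
$$P_v^\pm=\{t(x_0+ry):y\in B',\ \pm\langle e_v,y\rangle\ge1/10\}.$$
For $u\ne v$, the points $y=(\pm e_u\pm e_v)/2$ show that each of $P_u^\pm$ meets each of $P_v^\pm$.

The set $Z_v\cap U$ separates $P_v^+$ from $P_v^-$ in $U$. It is a finite union of convex sets, so it has finitely many components. One component $C_v$ already separates. Indeed, $H_1(U)=0$, so by Mayer–Vietoris the union of two disjoint relatively closed sets separates two points only if one of them does.

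Each of the connected sets $P_v^\pm$ meets both $P_u^+$ and $P_u^-$, and so meets $C_u$. The connected set $C_u$ must therefore meet $C_v$. Proposition 3 completes the proof. ∎

## 4. The image of the input space in a deep layer

We now work in the setting of Theorem 2, with $n$ large. The letters $\gamma,\xi,g$ denote independent standard Gaussian scalars or vectors. For a bounded set $T$, put
$$R(T)=\sup_{\delta\in T}|\delta|,\qquad w(T)=\mathbb E\sup_{\delta\in T}\langle g,\delta\rangle .$$
All index sets below are $\sigma$-compact.

Let $S_\ell\subset\mathbb R^{n+1}$ consist of the vectors $(a^\ell(x),1)$, $x\in\mathbb R^d$, normalized to unit length. Let $o_\ell$ be the point coming from $x=0$. With $W=(W_{\ell+1}\ b_{\ell+1})$, the set $S_{\ell+1}$ is the normalized image of $S_\ell$ under
$$F(x)=\sqrt{2/n}\,\big(\sigma(Wx),\,x_{n+1}\big).$$
When $\inf_{x\in S_\ell}\langle x,o_\ell\rangle>0$, define
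$$T_\ell=\{x/\langle x,o_\ell\rangle-o_\ell:x\in S_\ell\}\subset o_\ell^\perp .$$

**Proposition 5.** There is an absolute $\ell_0$ such that, with probability at least $1-e^{-n^{1/7}}$, for all $\ell_0\le\ell\le n^{3/8}$ the set $T_\ell$ is defined and
$$R(T_\ell)\le C/\ell,\qquad w(T_\ell)^2\le Cn/\ell^3.$$
This holds for any initial set $S_1$ of nonnegative unit vectors with positive last coordinate, and any $o_1\in S_1$.

### 4.1 Gaussian comparison

Gordon's inequality [G] concerns finite centred Gaussian arrays with $\mathbb EX_{ij}X_{i'j'}\ge\mathbb EY_{ij}Y_{i'j'}$, with equality when $i=i'$. It states that, for any thresholds $t_{ij}$,
$$\mathbb P(\exists i\,\forall j:X_{ij}\ge t_{ij})\le\mathbb P(\exists i\,\forall j:Y_{ij}\ge t_{ij}).$$
For a standard Gaussian matrix $W$ and a $\sigma$-compact set $\mathcal E$ of pairs $(\delta,y)$, it implies
$$\mathbb P\big(\exists(\delta,y)\in\mathcal E:|y-W\delta|\le\gamma|\delta|\big)\le\mathbb P\big(\exists(\delta,y)\in\mathcal E:\big|y-|\delta|\xi\big|\le\langle g,\delta\rangle\big).\tag{6}$$
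To see this, take $i=(\delta,y)$, let $j=e$ range over unit vectors, and put
$$X=\langle e,W\delta\rangle+\gamma|\delta|,\qquad Y=|\delta|\langle e,\xi\rangle+\langle g,\delta\rangle,\qquad t=\langle e,y\rangle.$$
The covariance difference is $(1-\langle e,e'\rangle)(|\delta||\delta'|-\langle\delta,\delta'\rangle)$. It is nonnegative and vanishes when $\delta=\delta'$. Finite approximation and monotone convergence give (6).

Since $\mathbb P(\gamma\ge0)=1/2$, the probability that some $(\delta,W\delta)$ lies in $\mathcal E$ is at most twice the right side of (6). We call this the *weak form* of (6).

### 4.2 The first layers

**Lemma 6.** For every $\rho>0$ there is $\ell_0(\rho)$ such that $R(T_{\ell_0})\le\rho$, except with exponentially small probability in $n$.

*Proof.* Fix a small $\eta>0$. We use the law of large numbers uniformly in one angle parameter. This follows from Bernstein's inequality on a finite grid, because the averages involved are $O(1)$-Lipschitz in the angle when the Gaussian vectors have norms $O(\sqrt n)$. All exceptional probabilities in this proof are exponentially small.

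*The width decreases.* Write $w(S_\ell)=\omega\sqrt n$, so $\omega\le2$. For scalars $z,\xi,g'$ and $t>0$, set $\zeta=(\xi+tg')/\sqrt{1+t^2}$. Minimizing separately over $z\le0$ and $z\ge0$ gives
$$(z-\xi)^2+t^2z_+^2-2tg'z_+\ge\xi^2-\max(\xi_-^2,\zeta_+^2).\tag{7}$$
For independent standard Gaussians $\xi,g'$, the right side has mean $\mathbb E\min(\xi_-^2,\zeta_+^2)$. This is at least some $D=D(\eta)>0$ for all $t\ge\eta/8$.

Choose $h>0$ with $h^2=\max(\eta^2/4,\omega^2-D/2)$. Let $g'\in\mathbb R^n$ be a fresh Gaussian vector. Call $z\in\mathbb R^n$ *aligned* if $\langle g',z_+\rangle\ge h\sqrt n\,|z_+|>0$.

If $z$ is aligned and $|z|\le4\sqrt n$, sum (7) over coordinates with $t=h\sqrt n/|z_+|\ge\eta/8$. The uniform law of large numbers gives
$$|z-\xi|^2\ge n(h^2+3D/4)\ge n(\omega^2+D/4).$$
By Gaussian concentration, no aligned $z$ lies within distance $\sup_{x\in S_\ell}\langle g,x\rangle$ of $\xi$. The weak form of (6), applied conditionally on $g'$, shows that no $Wx$ with $x\in S_\ell$ is aligned, outside an exceptional event.

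By Fubini, for all but an exceptional set of $W$, the median of $\sup_{x\in S_{\ell+1}}\langle g,x\rangle$ is at most $h\sqrt n+C$. The constant accounts for the last coordinate. Concentration gives $w(S_{\ell+1})\le h\sqrt n+C$. So after a bounded number of layers the width is at most $\eta\sqrt n$, and it remains so for any bounded number of further layers.

*The radius decreases.* Suppose $w(S_\ell)\le\eta\sqrt n$. Write $x\in S_\ell$ as $so_\ell+\delta$ with $\delta\perp o_\ell$, and condition on $u=Wo_\ell$. In the weak form of (6), the vector $Wx$ is replaced by a vector within $2\eta\sqrt n$ of $su+\sqrt{1-s^2}\,\xi$. Hence, uniformly in $x$,
$$|F(x)|^2=1+O(\eta),\qquad\langle F(x),F(o_\ell)\rangle=k(s)+O(\eta).$$
Here $k(s)=2\mathbb E X_+Y_+$ for standard Gaussians $X,Y$ of correlation $s$. The function $k(s)-s=2\mathbb EX_+Y_-$ is continuous, and it is positive on $[0,1)$.

Given $\epsilon>0$, take $\eta$ small enough. Then the inner product with $o_\ell$ increases by a fixed amount while it is below $1-\epsilon$, and never afterwards drops below $1-2\epsilon$. Choosing $\epsilon$ small in terms of $\rho$ proves the lemma. ∎

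### 4.3 A potential controlling radius and width

For $\tau,\mu>0$, define
$$K(T;\tau,\mu)=\log\mathbb E\sup_{\delta\in T}\exp\left(\frac{\langle g,\delta\rangle^2}{2(|\delta|^2+\tau)}+\frac{n\mu|\delta|^2}2\right).$$
Writing $R=R(T)$ and $w=w(T)$, the definition and Jensen's inequality give
$$R^2\le\frac{2K}{n\mu},\qquad w^2\le2K(R^2+\tau).\tag{8}$$

Let $\mathfrak p$ denote the standard Gaussian density. We use a weighted version of the Wills functional,
$$Z(T;s,\mu)=\mathbb E\sup_{\delta\in T}e^{s\langle g,\delta\rangle-s^2|\delta|^2/2+n\mu|\delta|^2/2}=\int\sup_{\delta\in T}e^{n\mu|\delta|^2/2}\,\mathfrak p(y-s\delta)\,dy.$$
An orthogonal projection $\Pi$ does not increase $Z$, by Jensen's inequality in the complementary component of $g$. Evaluating the Gaussian integral in $s$ for each $\delta$ therefore gives
$$e^{K(\Pi T;\tau,\mu)}\le\sqrt{R^2+\tau}\int_{\mathbb R}Z(T;s,\mu)\,e^{-\tau s^2/2}\,ds.\tag{9}$$
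Vitale's inequality [V] says that $\mathbb E\exp\sup_t(X_t-\frac12\mathbb EX_t^2)\le\exp\mathbb E\sup_tX_t$ for a bounded centred Gaussian process. Thus
$$Z(T;s,\mu)\le e^{|s|w+n\mu R^2/2}.\tag{10}$$
In particular,
$$K(T;\tau,\mu)\le\frac{w^2}{2\tau}+\frac{n\mu R^2}2+C\qquad\text{if }R^2\le\tau.\tag{11}$$

For a function $\Phi$, write $\Phi^{[\tau]}(z)=\sup_h\{\Phi(z+h)-|h|^2/(2\tau)\}$. The next lemma replaces the whole set $WT$ by a single Gaussian vector.

**Lemma 7.** Let $W$ be a standard Gaussian matrix with $n$ rows. Let $R(T)\le\bar R\le1$ and $\mu\le n$. There is a set $\Gamma\subset[0,2R(T)]$, of size at most $Cn^2$, such that
$$\mathbb E\sup_{\delta\in T}e^{\Phi(W\delta)}\le Cn\,e^{K(T;\tau,\mu)}\sum_{r\in\Gamma}e^{-n\mu r^2/2}\,\mathbb E\exp\Phi^{[\tau+2/n^2]}(r\xi)$$
for every $\Phi:\mathbb R^n\to\mathbb R$ for which $\Phi+|\cdot|^2/(2\bar R^2)$ is convex.

*Proof.* The point $\delta=0$ is covered by the term $r=0$, so assume $\delta\ne0$. Put $\eta=n^{-2}$, $q_\delta=|\delta|^2/(1+\eta)$, and
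$$\Psi(\delta,y)=\inf_z\{\Phi(z)+|z-y|^2/(2q_\delta)\}.$$
Taking a supporting hyperplane of the convex function $\Phi+|\cdot|^2/(2q_\delta)$ shows that
$$\Phi(z)=\max_y\{\Psi(\delta,y)-|z-y|^2/(2q_\delta)\}.$$
Apply (6) to the sets $\{\Psi\ge t\}$ and integrate against $e^t\,dt$. With $\sup\emptyset=0$, this gives
$$\mathbb E\sup\{e^{\Psi(\delta,y)}:|y-W\delta|\le\gamma|\delta|\}\le\mathbb E\sup\{e^{\Psi(\delta,y)}:\big|y-|\delta|\xi\big|\le\langle g,\delta\rangle\}.$$
For $t\ge0$, we have $\mathbb P(\gamma\ge t)\ge cn^{-1}e^{-(1+\eta)t^2/2}$. So the left side is at least $cn^{-1}\mathbb E\sup_\delta e^{\Phi(W\delta)}$.

For the right side, the definition of $\Psi$ implies
$$\Psi(\delta,y)\le\Phi^{[\tau+\eta]}(z)+\frac{|y-z|^2}{2(q_\delta+\tau+\eta)}\qquad\text{for all }z.$$
Take $z=|\delta|\xi$, and note that $q_\delta+\eta\ge|\delta|^2$. By independence of $g$ and $\xi$, the right side is at most
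$$e^K\,\mathbb E\sup_{0\le r\le R(T)}\exp\big(\Phi^{[\tau+\eta]}(r\xi)-n\mu r^2/2\big).$$
Round $r$ down to a multiple $r'$ of $\eta$. Then $\Phi^{[\tau+\eta]}(r\xi)\le\Phi^{[\tau+2\eta]}(r'\xi)+\eta|\xi|^2/2$. Bound the supremum by a sum, and absorb $e^{\eta|\xi|^2/2}$ into the Gaussian density. This replaces $r'$ by $r'/\sqrt{1-\eta}$. It costs only a constant factor, since $n\eta\le1$ and $n\mu\eta\le1$. ∎

A quadratic function of $\sigma(z)$ may have a concave corner at $0$. The following lemma removes it, so that Lemma 7 applies.

**Lemma 8.** Let $0<\tau\le q$, and let $\psi$ be a polynomial of degree at most two with $q|\psi''|\le1/100$. There is $\phi\ge\psi\circ\sigma$ such that $\phi(z)+3z^2/(2q)$ is convex and, with $a=\psi'(\sigma(z))$,
$$\phi^{[\tau]}(z)-\psi(\sigma(z))\le\begin{cases}\mathbf 1_{z>0}\,\dfrac{\tau a^2}{2(1-\tau\psi'')},&|z|\ge10q|a|,\\[2mm] qa^2,&|z|<10q|a|.\end{cases}$$

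*Proof.* Put $b=|\psi'(0)|$, $\chi(z)=(bz_+-z_+^2/q)_+$, and $\phi=\psi\circ\sigma+\chi$. The derivative of $\phi$ has only upward jumps, and $\phi''\ge-3/q$ elsewhere. The function $\chi$ is supported on $[0,qb]$ and is at most $qb^2/4$. Also $b\le|a|+|z|/(100q)$.

With $h'=\sigma(z+h)-\sigma(z)$, we must bound
$$ah'+\psi''h'^2/2-h^2/(2\tau)+\chi(z+h).$$
This is at most $|ah|-0.49h^2/q+qb^2/4$. If $|z|<10q|a|$, then $b\le1.1|a|$, and this bound is at most $qa^2$.

If $|z|\ge10q|a|$, then $qb\le0.11|z|$, and the bound is negative for $|h|>|z|/2$. For $|h|\le|z|/2$, we have $\chi(z+h)=0$ and $h'=h\mathbf 1_{z>0}$. Maximizing the resulting quadratic finishes the proof. ∎

### 4.4 One layer

**Lemma 9.** There are absolute constants $c_0,C_0>0$ with the following property. Fix $A\ge1$. Let $n$ be large and $\nu$ small in terms of $A$, with $\nu\ge n^{-2/5}$. Suppose that $R=R(T_\ell)$ and $w=w(T_\ell)$ satisfy
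$$\mu\tau=\nu,\qquad \nu^2/A\le\tau\le A\nu^2,\qquad R\le A\nu,\qquad w^2\le An\nu^3,\qquad\mu R\le c_0.$$
Then, conditionally on the first $\ell$ layers, with probability at least $1-e^{-n^{1/6}}$ the set $T_{\ell+1}$ is defined and
$$K(T_{\ell+1};e^{-\nu}\tau,e^\nu\mu)\le K(T_\ell;\tau,\mu)+C_0n\nu^2.$$

*Proof.* Constants depending on $A$ carry a subscript. Write $o=o_\ell$, $o'=o_{\ell+1}$, $K=K(T_\ell;\tau,\mu)$, $\tau_1=e^{-2\nu}\tau$ and $\mu_1=e^{2\nu}\mu$. The vector $u=Wo$ is independent of $W|_{o^\perp}$. Put
$$\Delta(\delta)=F(o+\delta)-F(o),\qquad\alpha(\delta)=\langle F(o+\delta),o'\rangle .$$
The points of $T_{\ell+1}$ are $\Pi\Delta(\delta)/\alpha(\delta)$, where $\Pi$ projects onto $o'^\perp$.

**Normalization.** Let $\mathcal G$ be the event that $\|W\|\le3\sqrt n$, that $|F(o)|\ge1-\nu/4$, and that
$$\langle W\delta,\sigma(u)\rangle\ge-|\sigma(u)|(w+Rn^{1/10})\qquad\text{for all }\delta\in T_\ell.$$
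By Gaussian concentration and Bernstein's inequality, $\mathbb P(\mathcal G^c)\le Ce^{-cn^{1/5}}$.

Convexity of $\sigma$ gives $\langle\sigma(u+W\delta)-\sigma(u),\sigma(u)\rangle\ge\langle W\delta,\sigma(u)\rangle$. Hence, on $\mathcal G$,
$$\alpha(\delta)\ge1-\nu/4-\sqrt{2/n}\,(w+Rn^{1/10})-4R/n\ge e^{-\nu/2}.$$
Comparing the exponents in the definition of $K$ pointwise, and then using (9), we obtain
$$e^{K(T_{\ell+1};e^{-\nu}\tau,e^\nu\mu)}\le e^{K(\Pi\Delta(T_\ell);\tau_1,\mu_1)}\le\int Z(s)e^{-\tau_1s^2/2}\,ds,\tag{12}$$
where $Z(s)=Z(\Delta(T_\ell);s,\mu_1)$. Put $\lambda=s\sqrt{2/n}$ and $\beta=\lambda^2\tau$, so that $\tau_1s^2/2=ne^{-2\nu}\beta/4$.

**The range $\beta>\nu^{3/4}$.** On $\mathcal G$, the map $\Delta$ is $C$-Lipschitz. By the Sudakov–Fernique inequality, $w(\Delta(T_\ell))\le Cw$. So (10) gives
$$\log Z(s)\le C|s|w+Cn\mu R^2\le\tau s^2/8+C_An\nu\le\tau s^2/4.$$
This range contributes at most $C/\sqrt\tau\le n$ to (12).

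**The range $\beta\le\nu^{3/4}$.** Use the integral formula for $Z$. Integrating out the last coordinate costs an absolute constant, because $|\lambda|R\le1$ and $\mu_1R^2\le1$. Thus
$$Z(s)\le C\int_{\mathbb R^n}\sup_{\delta\in T_\ell}\exp\Big(\sum_i\psi_i\big(\sigma(u_i+(W\delta)_i)\big)\Big)\,dy,$$
where
$$\psi_i(t)=\log\mathfrak p\big(y_i-\lambda(t-\sigma(u_i))\big)+\mu_1(t-\sigma(u_i))^2.$$
Set $q=3A^2\nu^2$ and $\tau_2=\tau+2/n^2=\tau(1+O(\nu))$. Since $\psi_i''=2\mu_1-\lambda^2$, we have $q|\psi_i''|\le C_A\nu^{3/4}$. Lemma 8, applied with $\tau_2$, supplies majorants $\phi_i$.

For fixed $u$ and $y$, apply Lemma 7 to $\Phi(h)=\sum_i\phi_i(u_i+h_i)$ with $\bar R=A\nu$. The resulting integral factors over coordinates:
$$\mathbb EZ(s)\le Cn\,e^K\sum_{r\in\Gamma}e^{-n\mu r^2/2}Q(r)^n,\qquad Q(r)=\mathbb E\int e^{\phi^{[\tau_2]}(u+r\xi)}\,dy.\tag{13}$$
Here $u,\xi,y$ are now scalars, and $0\le r\le2R$. We claim that
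$$\log Q(r)\le\mu r^2/2+e^{-2\nu}\beta/4+C\nu^2.\tag{14}$$

Put $z=u+r\xi$ and $D=\sigma(z)-\sigma(u)$, so $|D|\le r|\xi|$. Substitute $\gamma=y-\lambda D$. The $y$-integral becomes an expectation over a standard Gaussian $\gamma$ independent of $(u,\xi)$. The slope in Lemma 8 is $a=\lambda\gamma+2\mu_1D$.

Let $\hat a=|\lambda\gamma|+2\mu_1r|\xi|\ge|a|$. Then $q\hat a^2\le C_A\nu^{3/4}(\gamma^2+\xi^2)$. Given $\gamma$ and $\xi$, the second case of Lemma 8 has probability at most $10q\hat a$. Using the formula of the first case everywhere therefore costs at most
$$\mathbb E\big[10q\hat a\,(e^{q\hat a^2}-1)\,e^{\mu_1r^2\xi^2}\big]\le C_A\nu^{17/8}\le\nu^2.$$
Define
$$\tilde\tau=\frac{\tau_2}{1-2\mu_1\tau_2}=\tau(1+O(\nu)),\qquad\tilde\mu=\frac{\mu_1}{1-2\mu_1\tau_2}=\mu(1+O(\nu)).$$
A Gaussian integral gives
$$\mathbb E_\gamma\exp\Big(\mu_1D^2+\frac{\tau_2a^2}{2(1-\tau_2\psi'')}\Big)=\sqrt{1+\lambda^2\tilde\tau}\;e^{\tilde\mu D^2}.$$
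Consequently,
$$Q(r)\le\mathbb E\Big[e^{\tilde\mu D^2}\Big(1+\mathbf 1_{z>0}\big(\sqrt{1+\lambda^2\tilde\tau}-1\big)\Big)\Big]+\nu^2.$$

By symmetry and (4), $\mathbb ED^2=r^2/2-\mathbb E(uz)_-\le r^2/2-cr^3$. For the last inequality, restrict to $r\le u\le2r$ and $\xi\le-3$. Also $\mathbb P(z>0)=1/2$, and $\sqrt{1+t}\le1+t/2-t^2/10$ for small $t\ge0$. Since $\beta$ and $\mu r^2$ are small, expansion gives
$$Q(r)-1\le\frac{\mu r^2}2-c\mu r^3+\frac\beta4-\frac{\beta^2}{20}+C(\nu+\mu r^2)(\beta+\nu+\mu r^2).$$
Use $-\beta^2/20$ to absorb the cross terms containing $\beta$:
$$Q(r)-1\le\frac{\mu r^2}2+\frac{e^{-2\nu}\beta}4-c\mu r^3+C\mu^2r^4+C\nu^2.$$
These constants are absolute, and $\mu r\le2c_0$. Choosing $c_0$ small proves (14).

Now insert (13) and (14) into (12). The terms $n\mu r^2/2$ and $ne^{-2\nu}\beta/4$ cancel. The remaining range of $s$ has length at most $n$. Hence
$$\mathbb E\big[\mathbf 1_{\mathcal G}\,e^{K(T_{\ell+1};e^{-\nu}\tau,e^\nu\mu)}\big]\le Cn^4e^{K+Cn\nu^2}.$$
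Since $n\nu^2\ge n^{1/5}$, Markov's inequality finishes the proof. ∎

### 4.5 Proof of Proposition 5

Say that $T$ is *at scale $\rho$* if $R(T)\le\rho$ and $w(T)^2\le n\rho^3$. We show that $O(1/\rho)$ layers halve the scale.

Fix a small absolute $\varepsilon>0$. Let $T_\ell$ be at scale $\rho\le\rho_0(\varepsilon)$, and set
$$\nu=\varepsilon\rho,\qquad\Lambda=\tfrac32\log(1/\varepsilon),\qquad J=\lceil\Lambda/\nu\rceil,\qquad\tau_j=e^{-j\nu}\rho^2/\varepsilon,\qquad\mu_j=\nu/\tau_j.$$
Assume $\nu\ge n^{-2/5}$. Note that $\frac12\varepsilon^{1/2}\rho^2\le\tau_J\le\varepsilon^{1/2}\rho^2$. Write $K_j=K(T_{\ell+j};\tau_j,\mu_j)$, and let $R_j,w_j$ be the radius and width of $T_{\ell+j}$.

By (11), $K_0\le n\nu$. Suppose that $j\le J$ and $K_j\le n\nu+C_0jn\nu^2$. Then $K_j\le C\Lambda n\nu$, and (8) gives
$$R_j^2\le C\Lambda\tau_j,\qquad w_j^2\le C\Lambda^2n\nu\tau_j,\qquad\mu_jR_j\le C\Lambda^{1/2}\varepsilon^{3/4}\le c_0.\tag{15}$$
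So Lemma 9 applies, with $A$ depending only on $\varepsilon$, and the induction continues. At $j=J$, for $\varepsilon$ small enough,
$$R_J^2\le C\Lambda\varepsilon^{1/2}\rho^2\le(\rho/2)^2,\qquad w_J^2\le C\Lambda^2\varepsilon^{3/2}n\rho^3\le n(\rho/2)^3.$$
Thus $T_{\ell+J}$ is at scale $\rho/2$.

Since $w(T_\ell)\le\sqrt n\,R(T_\ell)$, Lemma 6 reaches scale $\rho_0$ in a bounded number of layers. Iterate the halving. The stage at scale $\rho$ occupies layers $\ell$ of order $1/\rho$, and (15) gives the required bounds throughout that stage. For $\ell\le n^{3/8}$, the condition $\nu\ge n^{-2/5}$ holds. A union bound over the layers completes the proof. ∎

## 5. Proof of Theorem 2

**(a)** Apply Theorem 1 with $L^2/\kappa=L^2/d+L^3/n$ and $H=nL$.

**(b)** We first bound the width in terms of $d$, by counting activation patterns (compare [HR]). Fix a mask $D\in\{0,1\}^{n\ell}$ on the first $\ell$ layers. Let $z_v^D$ be the affine preactivations obtained by replacing each ReLU with multiplication by $D_v$. The pattern $D$ occurs at a regular point only if these functions realize the sign vector $2D-1$.

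Negating the bias and all incoming and outgoing weights of one neuron preserves the law of $\theta$. It negates that neuron's $z_v^D$ and no other. So, for fixed $D$, all sign vectors are equally likely to be realized. Any $n\ell$ affine functions on $\mathbb R^d$ realize at most $(n\ell+1)^d$ strict sign vectors. Summing over $D$, the number $M$ of patterns that occur satisfies $\mathbb EM\le(n\ell+1)^d$.

Regular points are dense, so $T_\ell$ lies in a union of $M$ subspaces of dimension at most $d+1$. For any given $\ell\in[\ell_0,n^{3/8}]$, with probability tending to $1$,
$$w(T_\ell)\le R(T_\ell)\big(\sqrt{d+1}+\sqrt{2\log M}\big)\le C\sqrt{d\log n}/\ell.$$
Take $\ell$ to be a large constant multiple of $\min\{d^{1/2},(n/\log n)^{1/3}\}$. This bound and Proposition 5 give $w:=w(T_\ell)\le\frac14\sqrt{\log n}$.

A neuron in layer $\ell+1$, with row $g$ of weights and bias, is dead if
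$$\langle g,o_\ell\rangle+\sup_{\delta\in T_\ell}\langle g,\delta\rangle<0.$$
The two terms are independent. The second is nonnegative with mean $w$. So this event has conditional probability at least $\frac12\mathbb P(\gamma<-2w)\ge n^{-1/4}$. The $n$ rows are independent, so with probability tending to $1$ some neuron is dead.

The outgoing weights of a dead neuron can be set to zero without changing $f_\theta$, so $\theta$ is not identifiable. Deleting that neuron leaves the Jacobian rank at regular points unchanged. These points suffice to compute $\dim_{\rm fun}$, by density and continuity. The upper bound for the smaller architecture now gives $\dim_{\rm fun}\theta<N+m$.

**(c)** Call a hidden neuron *linear* if $z_v>0$ everywhere, and *switching* if it is neither linear nor dead. A neuron in layer $\ell+1$ is switching with conditional probability at most
$$\mathbb P\Big(|\gamma|\le\sup_{\delta\in T_\ell}|\langle g,\delta\rangle|\Big)\le2w(T_\ell).$$
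Apply Proposition 5, starting $\lfloor n^{3/8}\rfloor-1$ layers before $\ell$ if $\ell>n^{3/8}$. It shows that the probability of switching tends to zero whenever $\ell/n^{1/3}\to\infty$. Hence the number $S$ of switching neurons satisfies $\mathbb ES=o(nL)$.

A change of basis close to the identity among the linear neurons of a layer, compensated in the next layer, preserves the output at any given finite set of regular points. These changes of basis act on the chain of matrices joining the linear neurons of consecutive layers.

Up to change of basis, a chain of linear maps is classified by the ranks of its consecutive products. For generic $\theta$ all these ranks are maximal, so the orbit of the chain is open. Every infinitesimal variation of these matrices therefore extends to a vector in the kernel of the Jacobian. Their columns are consequently linear combinations of the other columns.

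The columns of weights incident to dead neurons vanish. Counting the remaining columns gives
$$\dim_{\rm fun}\theta\le2nS+n(d+m)+H+m.$$
The right side has mean $o(n^2L)$, while $N\ge n^2(L-1)$. This proves (c). ∎
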